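# The Highest Efficiency of Spatial Small-World Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how close to 1 the global efficiency of a sparse spatial network can be for a given amount of wire. Take $N$ nodes spread homogeneously at unit density in $D$ dimensions, with wire length $w$ per node. The smallest possible value of $1-E_{\rm glob}$ is of order $w^{-1}N^{-1/2}\ln^2N$ in the plane, and of order $w^{-1/(D-1)}N^{-1/D}\ln N$ for $D\ge3$. This order is reached by a network of mean degree at most 4 whose local efficiency is $1-O(w^{-D})$. We also prove that the smallest mean detour is of order $w^{-1/(D-1)}\ln N$. This closes the gap between $\sqrt{\ln N}$ and $\ln N$ left by Aldous and Kendall in the plane, and gives the answer in every dimension, with no need for added junctions.

PACS numbers: 89.75.Hc, 89.40.-a, 02.50.-r

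&nbsp;

Connections have a price. Axons, cables and tunnels cost more the longer they are, so a network built in space must trade short routes against wire. Watts and Strogatz showed that short paths can coexist with strong clustering [1]. Latora and Marchiori extended this small-world property to weighted networks by recasting it as high global and local *efficiency* [2], and later added a measure of cost [3]. They found that very sparse systems can do well: the Boston subway reaches 63% of the efficiency of the complete graph. Their measurements leave open how high the two efficiencies can be at a given cost, and whether one must be sacrificed to the other.

For unweighted graphs the largest global efficiency is known exactly [4,5]. For spatial networks it has been explored with numerical heuristics [6,7], and the rigorous results concern the related notions of stretch and detour. When the *number* of links is nearly linear in $N$, Bhowmick, Milenković and Solomon [8], improving on Dujmović, Morin and Smid [9], showed that the best mean stretch on a worst-case node set exceeds 1 by $N^{-1/(2D-2)}$, up to logarithmic factors. Such networks may need much more wire than a spanning tree.

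When the total *length* is linear in $N$, the closest work is that of Aldous and Kendall [10]. In the plane they obtained a mean detour $O(\ln N)$ by laying down random lines and putting a new junction at every crossing. They also proved a lower bound of order $\sqrt{\ln N}$. Kendall proved a logarithmic lower bound for the random-line network itself [11], but to our knowledge the gap for general networks has remained open. The difficulty of adapting their construction to networks without added junctions, or to $D>2$, is discussed in [9]. In this letter we settle all three points for homogeneous node sets, and deduce the optimal efficiency.

We first recall the formulation of [2]. The nodes are distinct points $x_1,\dots,x_N$ of the cube $[0,L]^D$, where $L^D=N$ and $D\ge2$. A network $\mathbf G$ has $K$ straight links of total length $W$. Let $\ell_{ij}=|x_i-x_j|$, and let $d_{ij}$ be the length of the shortest path from $i$ to $j$, infinite if there is none. The normalized global efficiency is

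$$E_{\rm glob}=\frac{\sum_{i\ne j}1/d_{ij}}{\sum_{i\ne j}1/\ell_{ij}}. \tag{1}$$

The local efficiency $E_{\rm loc}$ is the average over $i$ of the same ratio for the subgraph of the neighbours of $i$. A node with fewer than two neighbours contributes 0. We call $\Delta_{ij}=d_{ij}-\ell_{ij}$ the *detour*, and write $\bar\Delta$ for its mean over all pairs. A *junction* is an extra vertex that routes may use but that is not counted in these sums. Without junctions, routes change link only at the nodes.

Throughout, $m=D-1$, and $c,C$ are positive constants that depend only on $D$ and may change from line to line. Divide the cube into $M^D$ *cells* of side $h=L/M$, where $M=\lceil L/(\ln N)^{2/3}\rceil$. We call the nodes *homogeneous* if

**(H1)** every cell contains between $h^D/2$ and $2h^D$ nodes;

**(H2)** $\sum_{0<\ell_{ij}\le h}1/\ell_{ij}\le Nh^m\ln N$.

The second condition prevents a few nearly coincident nodes from dominating (1). Large cubic lattices are homogeneous. So are independent uniform nodes, with probability tending to 1. For them (H1) follows from the Chernoff bound, since $h^D\gg\ln N$, and (H2) from Markov's inequality, since the sum has mean at most $CNh^m$.

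**Theorem.** *For $w>0$ put*

$$a=w^{-1/(D-1)},\qquad \eta=\frac{a\,(\ln N)^{\nu}}{N^{1/D}},\qquad \nu=\begin{cases}2,&D=2,\\ 1,&D\ge3.\end{cases}$$

*There are $w_0$ and $N_0$, depending only on $D$, such that for every homogeneous set of $N\ge N_0$ nodes and every $w$ with $w_0\le w\le(\ln N)^{1/3}$:*

**(i)** *Every network with $W\le wN$, even with junctions, has*

$$\bar\Delta\ge c\,a\ln N,\qquad 1-E_{\rm glob}\ge c\,\eta .$$

**(ii)** *Some network without junctions has $W\le wN$, $K\le2N$, $E_{\rm loc}\ge1-Cw^{-D}$, and*

$$\bar\Delta\le C\,a\ln N,\qquad 1-E_{\rm glob}\le C\,\eta . \tag{2}$$

*Moreover, for homogeneous nodes, any fixed $w>0$ and $N\to\infty$:*

**(iii)** *The bounds (2) hold for some network without junctions that has $K=(1+o(1))N$ and is at most $wN$ longer than the minimum spanning tree.*

We use some direct consequences of homogeneity. By (H1), the number of nodes within distance $R$ of a given node is at most $CR^D$ for $R\ge h$, and at least $cR^D$ for $Ch\le R\le L$. Summing over shells and using (H2) gives

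$$cNL^{D-1}\le\sum_{i\ne j}\frac1{\ell_{ij}}\le CNL^{D-1},\qquad \sum_{\ell_{ij}>h}\frac1{\ell_{ij}^2}\le CNL^{D-2}(\ln N)^{\nu-1}. \tag{3}$$

We also use two published facts about any $n$ points in $[0,L]^D$. Their minimum spanning tree has length at most $CLn^{1-1/D}$ [12]. They admit a *2-spanner* with at most $Cn$ links and at most $C$ times the length of that tree [13]. Here a 2-spanner is a network on the points, without junctions, in which $d_{ij}\le2\ell_{ij}$ for all pairs.

We prove the lower bound first. We then build the long-range part of an optimal network, and finally its local part.

&nbsp;

*1) The Unavoidable Detour.* A nearly straight route must use wire that points almost exactly at both of its ends, and a given piece of wire does so for only a few pairs. A tension of this kind also underlies the lower bound of [10]. The following count shows that it costs a fixed amount at every length scale.

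**Proposition 1.** *Suppose that every cell of a cubic grid of some side $h$ contains at most $Ah^D$ nodes. Consider any network of length $W$, with junctions allowed. Let $\delta>0$, $r_0\ge\max(h,h^2/\delta)$, $\Lambda=\ln(r_1/r_0)\ge1$ and $R\ge r_1$. Then at most $CA^2WR^D\delta^m$ ordered pairs satisfy*

$$r_1\le\ell_{ij}\le R\quad\text{and}\quad\Delta_{ij}\le\delta\Lambda/4. \tag{4}$$

*Proof.* For each pair satisfying (4), fix a shortest route $p(s)$ from $x_i$ to $x_j$, parametrized by arc length, and put $r=|p-x_i|$. Let $\psi$ and $\chi$ be the angles that the direction of travel makes with $p-x_i$ and with $x_j-p$. Almost everywhere $dr/ds=\cos\psi$ and $d|x_j-p|/ds=-\cos\chi$. Integrating gives two exact expressions for the detour:

$$\Delta_{ij}=\int(1-\cos\psi)\,ds=\int(1-\cos\chi)\,ds. \tag{5}$$

Consider the part of the route where $r_0\le r\le r_1$. Since $r$ runs from 0 to $\ell_{ij}\ge r_1$ at speed at most 1, this part has $\int ds/r\ge\Lambda$. Call a point of it *aligned* if

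$$(1-\cos\psi)+(1-\cos\chi)\le\delta/r .$$

By (5), the points that are not aligned contribute at most $2\Delta_{ij}/\delta\le\Lambda/2$ to the integral. Therefore

$$\int_{\rm aligned}\frac{ds}{r}\ge\frac\Lambda2. \tag{6}$$

Now fix a point $p$ inside a link. We count the pairs for which $p$ is aligned with $\rho\le r<2\rho$, where $\rho=2^kr_0\le r_1$ and $k\ge0$ is an integer. Alignment implies $\sin^2\psi\le2\delta/r$ and $\sin^2\chi\le2\delta/r$. Also $|x_j-p|\le2R$. So $x_i$ and $x_j$ lie in two cylinders centred at $p$, with axis along the link:

- $x_i$ in one of half-length $2\rho$ and radius $2\sqrt{\delta\rho}$;
- $x_j$ in one of half-length $2R$ and radius $2R\sqrt{2\delta/\rho}$.

All four dimensions are at least $h$, by the choice of $r_0$ and because $\rho\le R$. The number of nodes in each cylinder is thus at most $CA$ times its volume. The sum of $1/r$ over these pairs is then at most

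$$\frac{CA^2}{\rho}\cdot\rho\,(\delta\rho)^{m/2}\cdot R^D(\delta/\rho)^{m/2}=CA^2R^D\delta^m,$$

which does not depend on $\rho$. There are at most $1+\Lambda/\ln2\le3\Lambda$ values of $\rho$, and a shortest route uses each link at most once. Integrating over the whole network, the left sides of (6) add up to at most $CA^2\Lambda WR^D\delta^m$. Each of them is at least $\Lambda/2$, and the claim follows. ∎

*Proof of (i).* Take $A=2$, $r_0=L^{1/4}$, $r_1=L^{1/2}$ and $\delta=c_1a$, with $c_1$ a small constant. The hypotheses of Proposition 1 hold for large $N$, and $\Lambda=(\ln N)/(4D)$. Put $\Delta_0=\delta\Lambda/4$. Call a pair *slow* if $\ell_{ij}\ge r_1$ and $\Delta_{ij}>\Delta_0$, and let $\mathcal N(R)$ be the number of slow pairs with $\ell_{ij}\le R$.

For $L^{3/4}\le R\le L$ there are at least $cNR^D$ pairs with $r_1\le\ell_{ij}\le R$. At most $Cc_1^mNR^D$ of them satisfy (4). For $c_1$ small enough we get $\mathcal N(R)\ge cNR^D$. The case $R=L$ gives $\bar\Delta\ge ca\ln N$.

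For large $N$ we have $\Delta_0\le r_1$, so a slow pair has $1/\ell_{ij}-1/d_{ij}\ge\Delta_0/(2\ell_{ij}^2)$. Writing $1/(2\ell^2)=\int_\ell^\infty R^{-3}dR$, we find

$$\sum_{i\neq j}\Big(\frac1{\ell_{ij}}-\frac1{d_{ij}}\Big)\ge\Delta_0\int_{L^{3/4}}^L\frac{\mathcal N(R)}{R^3}\,dR\ge c\,a\,NL^{D-2}(\ln N)^\nu .$$

Dividing by the first sum in (3) gives $1-E_{\rm glob}\ge c\eta$. ∎

Proposition 1 also closes the gap under the hypotheses of [10], which differ from ours. There $D=2$ and $W=O(N)$. A point $X$, uniform on a subset containing a fixed fraction of the nodes, is coupled to a point $Y$, uniform in a square or disc of area of order $N$. The coupling satisfies $\mathbb E\min(1,|X-Y|/h_N)\to0$ for some $h_N=o(\sqrt{\ln N})$.

For this paragraph only, take $h=N^{1/20}$. Keep the nodes $x$ of the subset for which $\Pr(|X-Y|\le h\mid X=x)\ge1/2$, which discards only $o(N)$ of them. The probability that $Y$ lies within $h$ of a given cell is $O(h^2/N)$, so each cell contains $O(h^2)$ kept nodes. Treat all other nodes as junctions, and apply Proposition 1 with the same $r_0$ and $r_1$, with $R=\sqrt2L$, and with $\delta$ a small constant. Only $o(N^2)$ kept pairs are closer than $r_1$, so a fixed fraction of all pairs have detour above $\delta\Lambda/4$. The lower bound of [10] therefore improves from $\Omega(\sqrt{\ln N})$ to $\Omega(\ln N)$, which matches their upper bound.

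&nbsp;

*2) The Backbone.* As in [10] we start from random lines, and as in [8] our routes become better aligned as they move away from their ends. Two obstacles remain. First, random lines do not cross when $D>2$. We therefore use products of planar lines, which can be changed one coordinate at a time. Second, without junctions a line must bend to reach a node at every stop. Frequent stops make long routes too long, while separate lines for each scale would multiply the wire by $\ln N$. We therefore give all lines an express service, and run services with more frequent stops on smaller and smaller subsets of them.

In this part, lengths are measured in units of the cell side.

**Proposition 2.** *Let $M\ge2$, and let one point, called a station, be given in each unit cell of $[0,M]^D$. Let $\mathbf H$ be a network that joins any two stations by a path of at most twice their distance. For every $\varepsilon>0$ there is a random set $\mathbf B$ of links between stations such that:*

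- *the expected number of links and their expected total length are both at most $CM^D\varepsilon^{-m}$;*
- *in $\mathbf H\cup\mathbf B$, every pair of stations has expected detour at most $C(1+\varepsilon\ln M)$.*

*Proof. The links.* Let $J$ be the largest integer with $(3/2)^J\le\log_2M$. For each *class* $n=0,\dots,J$ define

$$s_n=2^{\lceil\frac45(3/2)^n\rceil},\qquad\varepsilon_n=\varepsilon\,(5/4)^{J-n},\qquad\phi_n=\min\big(1,\sqrt{\varepsilon_n/s_n}\big).$$

We carry out the following construction for each of the $D$ axes. Call the coordinate along that axis $t$. Independently for each of the $m$ other coordinates $z$, take nested Poisson processes $\Pi_0\subset\dots\subset\Pi_J$ of planar lines $z=\alpha+\beta t$, where $\Pi_n$ has intensity $d\alpha\,d\beta/\varepsilon_n$. A line is *retained* if $|\beta|\le2$ and $|\alpha|\le3M$. An *$n$-track* is a straight line

$$P(t)=(t,z_1(t),\dots,z_m(t))$$

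in which each of the $m$ coordinates is a retained line of the corresponding $\Pi_n$.

To any point of space assign a station by projecting it to the nearest point of the cube and taking the station of that cell, with a fixed rule for ties. Let $t$ be a multiple of $s_n$ with $[t,t+s_n]\subset[0,M]$, and let $P,P'$ be $n$-tracks, possibly equal. We link the station of $P(t)$ to the station of $P'(t+s_n)$ whenever, in every coordinate,

$$\text{their slopes differ by at most }\phi_n\text{ and their values at }t\text{ differ by at most }\phi_ns_n. \tag{7}$$

Loops and repeated links are dropped. This defines $\mathbf B$.

*The cost.* In one coordinate, $\Pi_n$ has on average $24M/\varepsilon_n$ retained lines. The lines related to a given one by (7) fill an area $4\phi_n^2s_n\le4\varepsilon_n$ of the $(\alpha,\beta)$ plane. The expected number of ordered pairs obeying (7), equal pairs included, is thus at most $120M/\varepsilon_n$. The coordinates are independent, so for each axis class $n$ has on average at most $(M/s_n)(120M/\varepsilon_n)^m$ links. Each has length at most $Cs_n$. Since $\sum_n\varepsilon_n^{-m}\le5\varepsilon^{-m}$, the first claim follows.

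*The scales of a route.* Fix two stations $x$ and $y$. Let $t$ be a coordinate in which they differ most, and assume $T=t_y-t_x>0$. If $T<8$, the path in $\mathbf H$ has bounded detour. Otherwise let $Q\ge1$ be the largest integer with $2^{Q+2}\le T$, and for $1\le q\le Q$ put

$$t_q=2^q\big(\lceil t_x/2^q\rceil+1\big),\qquad t'_q=2^q\big(\lfloor t_y/2^q\rfloor-1\big).$$

Both $t_q-t_x$ and $t_y-t'_q$ lie in $[2^q,2^{q+1})$. Hence $t_1<\dots<t_Q<t'_Q<\dots<t'_1$.

These points bound consecutive intervals $I_1,\dots,I_{2Q-1}$, to which we give the *levels* $q_k=1,2,\dots,Q,\dots,2,1$. An interval of level $q$ has its ends at multiples of $2^q$, and its length lies between $2^q$ and $6\cdot2^q$. Define its class $n_k$ by $(3/2)^{n_k}\le q_k<(3/2)^{n_k+1}$. Then $n_k\le J$, the classes of adjacent intervals differ by at most 1, and

$$s_{n_k}\text{ divides }2^{q_k},\qquad 2^{8q_k/15}\le s_{n_k}\le2\cdot2^{4q_k/5}. \tag{8}$$

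*A zigzag.* Project the segment $xy$ onto one of the planes $(t,z)$. Its slope $\sigma$ satisfies $|\sigma|\le1$. Describe a line by its relative slope $\theta=\beta-\sigma$ and by the value $\tau$ of $t$ at which it crosses the segment. In these variables $\Pi_n$ has intensity $|\theta|\,d\tau\,d\theta/\varepsilon_n$.

Put $n'_k=\max(n_k-1,0)$. Among the lines of $\Pi_{n'_k}$ with $\tau$ inside $I_k$ and $\theta$ of sign $(-1)^k$, let $\lambda_k$ be the one with least $|\theta|$. It exists almost surely. Writing $\tau_k,\theta_k$ for its parameters, we have

$$\Pr(|\theta_k|>\xi)=\exp\big(-|I_k|\,\xi^2/(2\varepsilon_{n'_k})\big).$$

Since $\theta_k$ and $\theta_{k+1}$ have opposite signs, $\lambda_k$ and $\lambda_{k+1}$ cross between $\tau_k$ and $\tau_{k+1}$. Start on $\lambda_1$ and change line at each of these crossings. This gives a continuous zigzag over $[t_1,t'_1]$. Over $I_k$ it uses only $\lambda_{k-1}$, $\lambda_k$ and $\lambda_{k+1}$, all of which belong to $\Pi_{n_k}$.

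Doing this in all $m$ coordinates gives a curve $\Gamma(t)$ in space. Let $\Theta_k$ be the largest $|\theta|$ among the at most $3m$ lines with indices $k-1$, $k$ and $k+1$. Each of them was chosen in an interval of length at least $2^{q_k-1}$, from a process of class at least $n_k-2$. Therefore

$$\Pr(\Theta_k>\xi)\le3m\exp\big(-2^{q_k}\xi^2/(7\varepsilon_{n_k})\big). \tag{9}$$

*From the zigzag to the stations.* Let $u$ be the unit vector from $x$ to $y$. For a vector $v\neq0$ with direction $\hat v$, set

$$g(v)=|v|-u\cdot v=\tfrac12|v|\,|\hat v-u|^2,$$

and set $g(0)=0$. The detour of any polygon from $x$ to $y$ is the sum of $g$ over its sides. For any vector $e$ we have

$$|v+e|\le|v|+\hat v\cdot e+\frac{|e|^2}{2|v|},\qquad(\hat v-u)\cdot e\le g(v)+\frac{|e|^2}{2|v|}.$$

Together these give

$$g(v+e)\le2g(v)+|e|^2/|v|. \tag{10}$$

Mark the multiples of $s_{n_k}$ in each $I_k$. By (8) they include both ends of $I_k$. Form the polygon that goes from $x$ to $y$ through the points $\Gamma(t)$ with $t$ marked.

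A side over $I_k$ has the form $v+e$, where $v$ points along $u$, $|v|\ge s_{n_k}$ and $|e|\le\sqrt m\,\Theta_ks_{n_k}$. By (10), the sides over $I_k$ contribute at most $m\Theta_k^2|I_k|$ to the detour. The first side has length at most $C(1+\Theta_1)$, and the last at most $C(1+\Theta_{2Q-1})$. Since $\Theta\le1+\Theta^2$, the detour of the polygon is at most $CS$, where

$$S=1+\sum_k2^{q_k}\Theta_k^2 .$$

Project the vertices onto the cube. This lengthens no side, and changes neither the endpoints nor any $t$ coordinate. Then move each interior vertex to its station, which changes each side by a vector of length at most $2\sqrt D$. Before this move, each of the $|I_k|/s_{n_k}$ sides over $I_k$ has length at least $s_{n_k}$, and the two end sides have length at least 2. By (10) and (8), the new polygon has detour at most

$$CS+C\sum_k\frac{2^{q_k}}{s_{n_k}^2}\le CS+C\sum_k2^{-q_k/15}\le CS,$$

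because each level occurs at most twice.

*The path in the network.* Call $I_k$ *good* if $\Theta_k\le\phi_{n_k}/2$, and *bad* otherwise. Consider a side from $t$ to $t+s_n$ over a good interval, with $n=n_k$. The lines in use have $|\beta|\le3/2$ and meet the square $[0,M]^2$, so they are retained. Thus $\Gamma(t)=P(t)$ and $\Gamma(t+s_n)=P'(t+s_n)$ for two $n$-tracks whose slopes differ by at most $\phi_n$ in every coordinate.

Each coordinate of $\Gamma-P'$ vanishes at $t+s_n$ and has slope at most $\phi_n$ in absolute value over $I_k$. Its value at $t$ is therefore at most $\phi_ns_n$ in absolute value, so (7) holds. Hence the side joining the two stations is a link of $\mathbf B$, or has length zero.

We replace the two end sides, and all sides over bad intervals, by paths in $\mathbf H$. Each replacement adds at most the length of the side. The sides over $I_k$ have total length at most $C2^{q_k}(1+\Theta_k^2)$. We obtain a path in $\mathbf H\cup\mathbf B$ with detour at most

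$$C\Big(S+\sum_{I_k\ \rm bad}2^{q_k}\Big). \tag{11}$$

It remains to take expectations. Write $q=q_k$ and $n=n_k$. Integrating (9) gives $\mathbb E[2^q\Theta_k^2]\le21m\,\varepsilon_n$. Since $\phi_n^2/\varepsilon_n=\min(1/\varepsilon_n,1/s_n)$, equations (8) and (9) also give

$$2^q\Pr(I_k\text{ bad})\le3m\,2^q\Big(e^{-2^q/(28\varepsilon_n)}+e^{-2^{q/5}/56}\Big)\le C\big(\varepsilon_n+2^{-q}\big).$$

At most $3(3/2)^n$ intervals have class $n$. The mean of (11) is therefore at most

$$C+C\varepsilon\sum_{n=0}^J(3/2)^n(5/4)^{J-n}\le C+C\varepsilon\,(3/2)^J\le C(1+\varepsilon\ln M).\qquad∎$$

&nbsp;

*3) The Local Structure.* We now attach the remaining nodes to the backbone. Hubs joined by a spanner were used in [9]. We attach nodes to the hubs in triangles, as in windmill graphs, which are known to have high mean clustering [14]. Lengths are again in the original units.

*Proof of (ii).* Choose one node of each cell as its station. Divide the cube also into equal cubic *blocks* of side $b$, with $w/(12\sqrt D)\le b\le w/(6\sqrt D)$. In each nonempty block choose one node as its hub. Split the nodes of the block that are neither hub nor station into pairs, with at most one left over. Join each pair and the hub by a triangle. This takes at most $3N/2$ links, of total length at most $wN/4$.

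The hubs, stations and leftover nodes form the *core*. Since $h\ge w$ for large $N$, the core has at most

$$2N/b^D+N/h^D\le CN/w^D$$

nodes. Let $\mathbf H$ be a 2-spanner of the core as in [13]. It has at most $CN/w^D$ links and length at most $CN/w$.

Add the backbone $\mathbf B$ of Proposition 2 with $\varepsilon=C_1a/h$. Its expected length is at most

$$ChM^D\varepsilon^{-m}=CwN/C_1^m,$$

and we fix the constant $C_1$ so that this is at most $wN/16$. Its expected number of links is at most $CwN/h=o(N)$.

A node outside the core has exactly two neighbours, and they are linked to each other. It therefore contributes 1 to the local efficiency, and $E_{\rm loc}\ge1-Cw^{-D}$.

Every node reaches the station of its cell by a path of length at most $C(b+h)\le Ch$. Our range of $w$ gives $h\le a\ln N$. Proposition 2 then shows that, for every pair of nodes,

$$\mathbb E\,\Delta_{ij}\le C(h+a\ln M)\le Ca\ln N. \tag{12}$$

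Consider four random quantities: the length of $\mathbf B$, its number of links, $\bar\Delta$, and $\sum_{\ell_{ij}>h}\Delta_{ij}/\ell_{ij}^2$. By Markov's inequality, with probability at least $1/5$ none of them exceeds five times its mean. Fix such an outcome. For $w_0$ and $N_0$ large enough it has $W\le wN$ and $K\le2N$, and by (12) it has $\bar\Delta\le Ca\ln N$. Finally, (H2), (3) and (12) give

$$\sum_{i\ne j}\Big(\frac1{\ell_{ij}}-\frac1{d_{ij}}\Big)\le\sum_{0<\ell_{ij}\le h}\frac1{\ell_{ij}}+\sum_{\ell_{ij}>h}\frac{\Delta_{ij}}{\ell_{ij}^2}\le Nh^m\ln N+CaNL^{D-2}(\ln N)^\nu .$$

The first term on the right is absorbed by the second. For $D=2$ this is because $h\le a\ln N$, and for $D\ge3$ because the second term contains a positive power of $L$. Dividing by the first sum in (3) gives $1-E_{\rm glob}\le C\eta$. ∎

*Proof of (iii).* Start from the minimum spanning tree, whose length is at most $CN$. Put $\rho=a\ln N$, and choose a maximal set of nodes at mutual distance at least $\rho$ along the tree. If this set has more than one node, their open neighbourhoods of radius $\rho/2$ in the tree are disjoint, and each has length at least $\rho/2$. The set thus has at most $1+CN/\rho$ nodes.

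Link each of them to the station of its cell, and add a 2-spanner $\mathbf H$ of the stations. Since $h\to\infty$ and $h/\rho\to0$, these additions have $o(N)$ links and length $o(N)$. By maximality, every node now reaches a station by a path of length at most $\rho+\sqrt D\,h$.

Add $\mathbf B$ as in the proof of (ii). Then (12) holds, and the same choice of outcome gives (2). The added length is at most $5wN/16+o(N)\le wN$, and the number of added links is $o(N)$. ∎

&nbsp;

In conclusion, a limited amount of wire forces a detour of order $w^{-1/(D-1)}$ for each doubling of the length scale, and a network of straight links between the nodes can achieve this rate. This fixes the order of the smallest efficiency deficit, in both the size $N$ and the cost $w$, in every dimension. Requiring a local efficiency of $1-O(w^{-D})$, limiting the mean degree to 4 and forbidding junctions change that deficit by at most a constant factor. In this sense the two requirements that define a small world in [2] do not compete.

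The result is asymptotic, and our constants are too loose to rank a system of the size of the Boston subway. We do not claim that the bound on $E_{\rm loc}$ is optimal. Since $E_{\rm loc}$ is an average over nodes, it also gives no protection against a targeted attack on the hubs. The exact constant in the law for $1-E_{\rm glob}$ remains open.

&nbsp;

**References**

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] V. Latora and M. Marchiori, *Efficient behavior of small-world networks*, Phys. Rev. Lett. **87**, 198701 (2001); arXiv:cond-mat/0101396.

[3] V. Latora and M. Marchiori, *Economic small-world behavior in weighted networks*, arXiv:cond-mat/0204089.

[4] D. Barmpoutis and R. M. Murray, *Extremal properties of complex networks*, arXiv:1104.5532.

[5] G. Zamora-López and R. Brasselet, *Sizing the length of complex networks*, arXiv:1810.12825.

[6] M. T. Gastner and M. E. J. Newman, *Shape and efficiency in spatial distribution networks*, arXiv:cond-mat/0409702.

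[7] I. Morer *et al.*, *Comparing spatial networks: a 'one size fits all' efficiency-driven approach*, arXiv:1807.00565.

[8] K. Bhowmick, L. Milenković and S. Solomon, *Euclidean spanners with near-optimal average stretch*, arXiv:2612.42195.

[9] V. Dujmović, P. Morin and M. Smid, *Average stretch factor: how low does it go?*, arXiv:1305.4170.

[10] D. J. Aldous and W. S. Kendall, *Short-length routes in low-cost networks via Poisson line patterns*, Adv. Appl. Probab. **40**, 1 (2008), Theorems 1 and 2; arXiv:math/0701140.

[11] W. S. Kendall, *Geodesics and flows in a Poissonian city*, Ann. Appl. Probab. **21**, 801 (2011); arXiv:0910.5115.

[12] J. M. Steele, *Probability Theory and Combinatorial Optimization* (SIAM, 1997).

[13] G. Narasimhan and M. Smid, *Geometric Spanner Networks* (Cambridge University Press, 2007). The greedy spanner has the stated properties.

[14] E. Estrada, *When local and global clustering of networks diverge*, Linear Algebra Appl. **488**, 249 (2016).
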